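\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,a4wide}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\lla}{\Big\langle\!\!\Big\langle}
\newcommand{\rra}{\Big\rangle\!\!\Big\rangle}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\begin{titlepage}
\begin{center}
{\LARGE \bf Random walk generated by random permutations between two absorbing walls.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4in}

\begin{abstract}
We study the non-Markovian lattice walk whose moves follow the rises and
descents of a uniform random permutation, when it is confined by two absorbing
walls an arbitrary distance apart. We obtain in closed form the generating
function of the joint distribution of its end-point, its maximum, its minimum
and its number of ``turns''. If the turns are ignored, the Green function
between the walls is a Lagrange interpolant of the free Green function,
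averaged over a discrete log-gas on the unit circle. If they are counted, it is
a ratio of multiple contour integrals with explicit integrands. Both formulae
hold for every walk with stationary one-dependent steps $\pm1$. For uniform
permutations we also determine the top of the spectrum up to exponentially
small terms, and prove local limit theorems, with relative error $O(1/n)$, for
the span and for the joint law of the two extremes and the end-point.
\end{abstract}

\vspace{0.3in}
\begin{center}
PACS: 02.50.-r; 05.40.Fb; 02.10.Ox
\end{center}
\end{titlepage}

\section{Introduction.}

The pattern of rises and descents of a permutation is a classical object of
enumeration, going back to Euler's numbers and to Andr\'e's count of
alternating permutations \cite{andre}. Oshanin and Voituriez \cite{ov} read
this pattern as the trajectory of a walker on the integers, the
permutation-generated random walk (PGRW). They expressed the distribution of
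its end-point through the Eulerian numbers, showed that it becomes normal with
variance $n/3$, and computed separately the generating function of the number
of ``turns''. They also named the span and the maximal excursions among the
quantities that remained to be studied.

Much has been learned since. Sharp large deviations for the end-point were
obtained in Ref.\cite{bercu}. A Brownian limit and a strong embedding for the
trajectory are given in Ref.\cite{fang}. The discrete arcsine law conjectured
there for the occupation time was proved by Tang \cite{tang}, and bijectively
by Gnedin \cite{gnedin}. Trajectories staying on one side of the origin were
counted by Bernardi, Duplantier and Nadeau \cite{bdn}. The most detailed exact
result on the extremes known to us is that of Wang and Zhao \cite{wz}, who
found the joint generating function of the end-point, the minimum and the
number of peaks. These exact results involve at most one wall. The span, or the
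joint law of the two extremes, requires two. Here the case of two sites is
Andr\'e's, while for wider strips the counts have been tabulated \cite{oeis},
and we know of no closed formula for a general width.

In this paper we solve the two-wall problem for all widths and all initial and
final sites. Our main results are Eqs.(\ref{main1}) and (\ref{main2}). They
give the joint distribution of the end-point, the maximum, the minimum and the
number of turns (or of peaks). The distributions found in Refs.\cite{ov,wz} are
marginals of this one. The same formulae apply to any stationary one-dependent
sequence of steps. We then replace the normal law of Ref.\cite{ov} by an
expansion which includes the walls and has an exponentially small error,
Eq.(\ref{modes}). From it we deduce local limit theorems for the extremes and
for the span, Eqs.(\ref{llt}) and (\ref{lltspan}), including the first
correction to the Brownian answer.

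Several of our tools are known. The starting point, Eq.(\ref{run}), is a matrix
form of the run theorem of Gessel, of Jackson and Aleliunas, and of Zhuang
\cite{gessel,ja,zhuang}; its scalar version for one-dependent sequences is in
Ref.\cite{py}. It reduces the problem to the inversion of a dense matrix whose
size grows with the width. Our contribution in Sections 3 and 4 is to carry out
this inversion. In Section 5 we use Stanley's passage from permutations to sums
of uniform variables \cite{stanley}, as was done in Refs.\cite{tang,gnedin}.
The escape of a walk with uniform steps from short intervals was solved by Antal
and Redner \cite{ar}, who met the same antisymmetric matrix as we do. The
Wiener--Hopf treatment of long intervals is classical \cite{widom,lotov}, and
phase shifts of the type we need appear in Ref.\cite{kw}.

The text is arranged in the following way. Section 2 fixes the notation.
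Section 3 gives the distribution of the end-point between two walls, and
Section 4 adds the number of turns. Section 5 treats long times, and Section 6
is a summary. Three Appendices contain the more technical steps.

\section{Model.}

Let $\pi$ be a uniform random permutation of $\{1,\ldots,n+1\}$. Put $s_l=+1$
if $\pi_l<\pi_{l+1}$ and $s_l=-1$ otherwise. A walker starting at the site $a$
is found after $l$ steps at $X_l=a+s_1+\cdots+s_l$. The number of turns
${\cal N}$ is the number of $l<n$ with $s_l\neq s_{l+1}$. We place absorbing
walls at the sites $0$ and $N+1$, with $N\geq2$, and define for
$1\leq a,b\leq N$
\begin{equation}
P^{(N)}_n(a,b;y)=\Big\langle y^{\cal N}\,
{\bf 1}\{X_n=b,\ 1\leq X_l\leq N \text{ for all } l\leq n\}\Big\rangle ,
\end{equation}
where the brackets denote the average over $\pi$. We omit $y$ when $y=1$.

This quantity contains the joint law that we seek. Consider the free walk
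started at the origin, with maximum $M_+$ and minimum $-M_-$. Then
\begin{equation}
\label{extr}
\Big\langle y^{\cal N}\,{\bf 1}\{M_-\leq u,\ M_+\leq v,\ X_n=X\}\Big\rangle
=P_n^{(u+v+1)}(u+1,u+1+X;y).
\end{equation}
Further, a trajectory of span $R_n=M_++M_-$ fits between the walls for exactly
$\max(N-R_n,0)$ starting points. Hence, for $n,r\geq1$,
\begin{equation}
\label{span}
\Prob(R_n=r)={\cal S}_n(r+1)-2{\cal S}_n(r)+{\cal S}_n(r-1),\qquad
{\cal S}_n(N)=\sum_{a,b}P_n^{(N)}(a,b),
\end{equation}
with ${\cal S}_n(0)={\cal S}_n(1)=0$.

As in Ref.\cite{ov}, the permutation may be replaced by independent variables
$x_1,x_2,\ldots$, uniform on $[0,1]$, with $s_l={\rm sign}(x_{l+1}-x_l)$. The
steps are therefore stationary and \textit{one-dependent}: for each $r$, the
steps before $s_r$ are independent of the steps after it. Sections 3 and 4 use
only these two properties and the run probabilities
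$p_r=\Prob(s_1=\cdots=s_{r-1}=+1)$, $p_1=1$. We collect the latter in
\begin{equation}
E(\lambda)=\sum_{r\geq1}p_r z^r\lambda^{r-1},\qquad
H(\lambda)=1+\lambda E(\lambda),
\end{equation}
where $|z|$ is small. For the PGRW, $p_r=1/r!$ and $H(\lambda)=e^{z\lambda}$.
For Mallows permutations, whose steps are also stationary and one-dependent
\cite{bdf}, $r!$ is replaced by the $q$-factorial.

\section{The probability distribution between two walls.}

We begin with a general identity. Attach a square matrix ${\sf U}$ to each rise
and a square matrix ${\sf D}$ to each descent, and let
\begin{equation}
{\sf G}=\sum_{n\geq0}z^{n+1}\Big\langle\prod_{l=1}^n
\Big[{\sf D}+\frac{1+s_l}{2}({\sf U}-{\sf D})\Big]\Big\rangle ,
\end{equation}
the product being ordered. Multiply it out, and sort the terms by the first
index $r$ at which the summand ${\sf D}$ is chosen. This summand does not
involve $s_r$. By one-dependence the average then splits into
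$p_r({\sf U}-{\sf D})^{r-1}{\sf D}$ times the average of a product of $n-r$
factors. The term in which ${\sf D}$ is never chosen gives
$p_{n+1}({\sf U}-{\sf D})^n$. Summing over $n$, we get
\begin{equation}
\label{run}
{\sf G}={\sf E}+{\sf E}{\sf D}{\sf G},\qquad {\sf E}=E({\sf U}-{\sf D}),
\end{equation}
so that ${\sf G}=(1-{\sf E}{\sf D})^{-1}{\sf E}={\sf E}(1-{\sf D}{\sf E})^{-1}$.

Now let ${\sf U}$ be the $N\times N$ matrix whose only non-zero entries are
${\sf U}_{h,h+1}=1$, and let ${\sf D}$ be its transpose. Then ${\sf G}$ is the
Green function between the walls,
\begin{equation}
G_{ab}(z)=\sum_{n\geq0}z^{n+1}P_n^{(N)}(a,b).
\end{equation}
On the infinite lattice ${\sf U}$ and ${\sf D}$ would commute, and could be
replaced by numbers $t$ and $1/t$. This gives the free Green function
$E(t-1/t)/\Phi(t)$, where
\begin{equation}
\Phi(t)=1-t^{-1}E(t-1/t).
\end{equation}
Between the walls they do not commute. We show that they can still be replaced
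by numbers, provided that these numbers are random.

Put $\theta_j=\pi j/(N+1)$ and $t_j^{\pm}=ie^{\pm i\theta_j}$ for
$j=1,\ldots,N$. The $2N$ points $t_j^\pm$ are distinct, and
$t^\pm_j-1/t^\pm_j=\lambda_j\equiv2i\cos\theta_j$. The function
$(t_j^+)^h-(t_j^-)^h=2i^{h+1}\sin h\theta_j$ vanishes at $h=0$ and $h=N+1$, so
it is an eigenvector of ${\sf U}-{\sf D}$ with eigenvalue $\lambda_j$. Let
${\sf V}$ be the matrix having these eigenvectors as columns, and let
${\sf W}=(1-{\sf D}{\sf E}){\sf V}$. Since ${\sf D}$ shifts $h$ to $h-1$,
\begin{equation}
\label{W}
{\sf W}_{hj}=(t_j^+)^h\,\Phi(t_j^+)-(t_j^-)^h\,\Phi(t_j^-).
\end{equation}

Each column of ${\sf V}$ and of ${\sf W}$ is a difference of two terms. Their
determinants thus expand over the $2^N$ \textit{configurations}
$\tau_j=ie^{i\epsilon_j\theta_j}$, $\epsilon_j=\pm1$. By Vandermonde's formula,
the contribution of a configuration to $\det{\sf V}$ is
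\begin{equation}
\label{vand}
\Big(\prod_j\epsilon_j\Big)\det\big[\tau_j^h\big]={\rm const}\cdot
\prod_j\epsilon_j\,e^{i\epsilon_j\pi j/2}
\prod_{j<k}\sin\frac{\epsilon_k\theta_k-\epsilon_j\theta_j}{2},
\end{equation}
where the constant does not depend on the configuration. Here
$e^{i\epsilon_j\pi j/2}=i^j\epsilon_j^j$, and the sine has the sign of
$\epsilon_k$ because $0<\theta_j<\theta_k<\pi$. Hence $\epsilon_j$ enters the
phase of Eq.(\ref{vand}) with the even power $1+j+(j-1)$, and \textit{all
configurations have the same phase}. The orthogonality of the sines gives
$|\det{\sf V}|=(2N+2)^{N/2}$. Consequently,
\begin{equation}
\label{gas}
\lla f\rra=\frac{1}{(2N+2)^{N/2}}\sum_{\epsilon_1,\ldots,\epsilon_N=\pm1}
f(\tau_1,\ldots,\tau_N)\prod_{j<k}|\tau_j-\tau_k|
\end{equation}
is an average with respect to a probability measure. It describes a log-gas
with one particle on each pair of points $t_j^\pm$. The same expansion of
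$\det{\sf W}$ yields
\begin{equation}
\label{Delta}
\Delta_N(z)\equiv\det(1-{\sf D}{\sf E})=\frac{\det{\sf W}}{\det{\sf V}}
=\lla\prod_{j=1}^N\Phi(\tau_j)\rra .
\end{equation}

Consider next the equation ${\sf G}{\sf W}={\sf E}{\sf V}$. By Cramer's rule,
$G_{ab}\det{\sf W}$ is the determinant of ${\sf W}$ with its row $b$ replaced
by $E(\lambda_j)[(t_j^+)^a-(t_j^-)^a]$. We expand this determinant over
configurations too. By Cramer's rule again, each configuration contributes its
term in $\det{\sf W}$ multiplied by $c_b$, where $c_1,\ldots,c_N$ solve
\begin{equation}
\sum_{b=1}^Nc_b\,\tau_j^{b-1}=\tau_j^{a-1}\frac{E(\lambda_j)}{\Phi(\tau_j)},
\qquad j=1,\ldots,N.
\end{equation}
This is the problem of interpolating the free Green function at the positions
of the particles. Lagrange's formula solves it, and we obtain our first main
result:
\begin{equation}
\label{main1}
\sum_{b=1}^NG_{ab}(z)\,t^{b-1}=\frac{1}{\Delta_N(z)}
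\lla\sum_{j=1}^N\tau_j^{a-1}E(\lambda_j)\prod_{k\neq j}
\frac{t-\tau_k}{\tau_j-\tau_k}\,\Phi(\tau_k)\rra .
\end{equation}

For the PGRW everything here is trigonometric. Write $\tau_j=e^{iq_j}$ with
$q_j=\pi/2\pm\theta_j$. Both $E(\lambda_j)$ and $\Phi(\tau_j)$ contain the
factor $e^{iz\sin q_j}$, and the product of these factors is $1$ because
$\sum_j\cos\theta_j=0$. In Eqs.(\ref{Delta}) and (\ref{main1}) we may therefore
substitute
\begin{equation}
\label{trig}
E(\lambda_j)\to\frac{\sin(z\sin q_j)}{\sin q_j},\qquad
\Phi(\tau_j)\to\frac{\sin(q_j-z\sin q_j)}{\sin q_j},
\end{equation}
understood as limits when $\sin q_j=0$. The ratio of these two expressions is
the function which appears in the lattice Green function of Ref.\cite{ov}.

For $N=2$ the four configurations have probabilities $1/6,1/6,1/3,1/3$. One
finds $\Delta_2=\cos z$ and $G_{12}=\sec z-1$, in agreement with Andr\'e. For
$N=3$, with $\zeta=z/\sqrt2$,
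\begin{equation}
\label{N3}
\Delta_3=\cos\zeta\,(\cos\zeta-\zeta\sin\zeta),\qquad
1+\sum_bG_{1b}=\frac{1+z}{1-\zeta\tan\zeta}.
\end{equation}
The coefficients of $z^k/k!$ in the last expression are
$1,1,1,3,8,40,162,\ldots$, which are the tabulated values \cite{oeis}.

\section{Joint distribution with the number of ``turns''.}

To count the turns we record moves instead of sites. Let $m=N-1$. For
$e=1,\ldots,m$, denote by $(e,\up)$ the move $e\to e+1$ and by $(e,\dn)$ the
move $e+1\to e$. Give two consecutive moves the weight $y$ if the second
reverses the first, and the weight $1$ otherwise. These weights form a
$2m\times2m$ matrix ${\sf T}$. With $\Pi_\up$ and $\Pi_\dn$ the projections on
the two kinds of moves, we use Eq.(\ref{run}) for ${\sf U}={\sf T}\Pi_\up$ and
${\sf D}={\sf T}\Pi_\dn$. Then
\begin{equation}
{\sf T}=\begin{pmatrix}S&y\\y&S^{T}\end{pmatrix},\qquad
{\sf L}\equiv{\sf U}-{\sf D}=\begin{pmatrix}S&-y\\y&-S^{T}\end{pmatrix},\qquad
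{\sf D}=-{\sf L}\Pi_\dn ,
\end{equation}
where $S$ is the $m\times m$ shift, $S_{e,e+1}=1$.

We assume that $y\neq0,\pm1$. This is no restriction, since $P_n^{(N)}$ is a
polynomial in $y$. The matrix ${\sf T}$ links the moves arriving at a site to
those leaving it, through a block of determinant $\pm(1-y^2)$ at an inner site
and through the number $y$ at an end site. So ${\sf T}$ and ${\sf L}$ are
invertible. Let $\alpha$ be the row vector for which $\alpha{\sf T}$ is the
indicator of the moves leaving $a$. Let $\beta$ be the indicator column of the
moves arriving at $b$. For $n\geq1$, the coefficient of $z^{n+1}$ in
$\alpha{\sf G}\beta$ is then $P_n^{(N)}(a,b;y)$.

Equation (\ref{run}) now reads ${\sf G}={\sf E}-(H({\sf L})-1)\Pi_\dn{\sf G}$.
Multiplying by $\Pi_\dn$, we get $H_{\dn\dn}\Pi_\dn{\sf G}=\Pi_\dn{\sf E}$,
where $H_{\dn\dn}$ is the lower right block of $H({\sf L})$. This block equals
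$1$ at $z=0$, so it is invertible, and
\begin{equation}
\label{block}
{\sf G}={\sf E}-{\sf L}{\sf E}\,\Pi_\dn H_{\dn\dn}^{-1}\Pi_\dn\,{\sf E}.
\end{equation}

The point is that $H_{\dn\dn}$ is a Hankel matrix written in a different basis.
To see this, introduce the Fibonacci polynomials $F_e(\nu)$ of degree $e-1$,
\begin{equation}
\label{fib}
F_0=0,\quad F_1=1,\quad F_{e+1}=\nu F_e+F_{e-1},\qquad
\nu=\lambda+\frac{y^2-1}{\lambda},
\end{equation}
and put
\begin{equation}
\chi(\lambda)=\lambda F_N+F_{N-1},\qquad
g_a(\lambda)=\lambda F_a+(1-y)F_{a-1},\qquad
d\mu(\lambda)=\frac{d\lambda}{2\pi i\,\lambda\chi(\lambda)} .
\end{equation}
All contours below enclose the zeros of $\chi$ but not the origin. Define a
column $r(\lambda)$ and a row $\ell(\lambda)$ by
\begin{equation}
\label{rl}
r_e^\dn=F_e,\qquad r_e^\up=\frac{\lambda F_e+F_{e-1}}{y},\qquad
\ell_e^\dn=F_{N-e},\qquad \ell_e^\up=-r^\up_{N-e}.
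\end{equation}
We show in Appendix A that ${\sf L}r=\lambda r$ up to a multiple of $\chi$, and
that for any $f$ analytic in a disc containing the contour
\begin{equation}
\label{spec}
f({\sf L})=-y^2\oint f(\lambda)\,r(\lambda)\ell(\lambda)\,d\mu(\lambda).
\end{equation}

Multiples of $\chi$ do not contribute to such integrals. Using
${\sf T}^{-1}=(\Pi_\up-\Pi_\dn){\sf L}^{-1}$, together with $r^\up_N=\chi/y$
and $F_0=0$ at the end sites, we may replace
\begin{equation}
\label{ends}
\alpha r\to\frac{r_a^\up-r_{a-1}^\dn}{\lambda}=\frac{g_a}{y\lambda},\qquad
\ell\beta\to\ell_{b-1}^\up+\ell_b^\dn=-\frac{g_{N+1-b}}{y}.
\end{equation}
Next, the components of $r^\dn$ form a basis of the polynomials in $\nu$ of
degree less than $m$, and so do those of $\ell^\dn$. Changing both bases to
monomials, we get from Eq.(\ref{spec})
\begin{equation}
\label{hankel}
-y^2\,\ell^\dn(\nu)H_{\dn\dn}^{-1}r^\dn(\nu')=K(\nu,\nu')\equiv
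\sum_{i,j=0}^{m-1}\nu^i({\sf M}^{-1})_{ij}\,\nu'^j,\qquad
{\sf M}_{ij}=\oint\nu^{i+j}H\,d\mu .
\end{equation}

Thus $K$ is a Christoffel--Darboux kernel, and it is evaluated as in Heine's
formula \cite{szego}. Recall Andr\'eief's identity: a $k\times k$ determinant
$\det[\int f_i\tilde f_j]$ equals $1/k!$ times the $k$-fold integral of
$\det[f_i(\lambda_l)]\det[\tilde f_j(\lambda_l)]$. Apply it to ${\sf M}$ and to
its cofactors. The sums over $i$ and $j$ in Eq.(\ref{hankel}) then rebuild
Vandermonde determinants containing the extra variables $\nu$ and $\nu'$. With
$Z_0=1$ and
\begin{equation}
\label{Z}
Z_k[f]=\frac{1}{k!}\oint\!\cdots\!\oint\prod_{i<j}(\nu_i-\nu_j)^2
\prod_{i=1}^kf(\nu_i)\,H(\lambda_i)\,d\mu(\lambda_i),
\end{equation}
where $\nu_i=\nu(\lambda_i)$, this gives
\begin{equation}
\label{K}
K(\nu,\nu')=\frac{Z_{N-2}\big[(\nu-\cdot\,)(\nu'-\cdot\,)\big]}{Z_{N-1}[1]} .
\end{equation}
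Substituting Eqs.(\ref{spec})--(\ref{hankel}) into Eq.(\ref{block}), we obtain
our second main result. For all $n\geq1$, $N\geq2$ and $1\leq a,b\leq N$,
\begin{multline}
\label{main2}
P_n^{(N)}(a,b;y)=[z^{n+1}]\bigg\{
\oint\frac{E(\lambda)g_a(\lambda)g_{N+1-b}(\lambda)}{\lambda}\,d\mu(\lambda)\\
-\oint\!\oint E(\lambda)g_a(\lambda)\,K(\nu,\nu')\,
E(\lambda')g_{N+1-b}(\lambda')\,d\mu(\lambda)\,d\mu(\lambda')\bigg\},
\end{multline}
where $[z^{n+1}]$ extracts the coefficient. Together with Eq.(\ref{extr}), this
is the joint distribution of $X_n$, $M_+$, $M_-$ and ${\cal N}$.

The first and the last steps can be prescribed as well. By Eq.(\ref{ends}), the
part $\lambda F_a+F_{a-1}$ of $g_a$ corresponds to $s_1=+1$, and the part
$-yF_{a-1}$ to $s_1=-1$. The same splitting of $g_{N+1-b}$ fixes $s_n$. The
number of peaks is ${\cal N}/2+(s_1-s_n)/4$, so we also obtain the distribution
of Ref.\cite{wz} refined by the maximum.

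As a check, take the PGRW with $N=2$. Then $\chi=\lambda^2+y^2$ and
$K=-y^2/\cos yz$. The braces in Eq.(\ref{main2}) become $y^{-2}\tan yz$ for
$a=b=1$ and $y^{-2}(\sec yz-1)$ for $a=1$, $b=2$. This is correct, because an
alternating trajectory has $n-1$ turns. For $N=3$ the zeros of $\chi$ are
$\pm i\eta_+$ and $\pm i\eta_-$, with $\eta_\pm=\sqrt{y^2\pm y}$, and the
common denominator is
\begin{equation}
-y^4Z_2[1]=\frac{1+\cos\eta_+z\,\cos\eta_-z}{2}
-\frac{y^2\sin\eta_+z\,\sin\eta_-z}{2\eta_+\eta_-}.
\end{equation}
As $y\to1$ it tends to $\Delta_3$ of Eq.(\ref{N3}).

\section{Long-time limit.}

We now restrict ourselves to uniform permutations and to $y=1$. The letter $c$
stands for positive constants which may change from line to line.

\subsection{The spectrum.}

Following Ref.\cite{stanley}, put $W_l=X_l+1-2x_{l+1}$. Then
$W_l-W_{l-1}=1-2\{x_{l+1}-x_l\}$, where the braces denote the fractional part.
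These increments are uniform on $(-1,1)$ and independent of each other and of
$W_0$, which is uniform on $(a-1,a+1)$. Moreover, $X_l$ is almost surely the
only integer with the parity of $a+l$ within unit distance of $W_l$.

Let $I_0$ be the interval covered by the cells $[h-1,h+1]$ with even
$h\in[1,N]$, and $I_1$ the interval covered by those with odd $h$. On pairs
$(f_0,f_1)$, with $f_\epsilon\in L^2(I_\epsilon,dw/2)$, define
\begin{equation}
T(f_0,f_1)=\big(Cf_1|_{I_0},\,Cf_0|_{I_1}\big),\qquad
Cf(w)=\frac12\int_{w-1}^{w+1}f(w')\,dw' ,
\end{equation}
each $f_\epsilon$ being extended by zero. Let ${\bf 1}_a$ be the indicator of
the cell $a$ in the component of its parity, and ${\bf 1}=\sum_a{\bf 1}_a$.
Then
\begin{equation}
\label{PT}
P_n^{(N)}(a,b)=({\bf 1}_a,T^n{\bf 1}_b),\qquad
{\cal S}_n(N)=({\bf 1},T^n{\bf 1}).
\end{equation}
The operator $T$ is compact and self-adjoint, and it changes sign under
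$(f_0,f_1)\to(f_0,-f_1)$. Its non-zero eigenvalues are therefore
$\pm\Lambda_1,\pm\Lambda_2,\ldots$, with $\Lambda_1\geq\Lambda_2\geq\cdots>0$.
Since its kernel is non-negative, $\Lambda_1$ has a non-negative eigenfunction,
which overlaps with ${\bf 1}$.

Two consequences are immediate. First,
${\cal S}_n/N\leq\Prob(R_n<N)\leq{\cal S}_n$, and ${\cal S}_n$ decreases with
$n$. Hence $\Prob(R_n<N)^{1/n}\to\Lambda_1$. Second, by Eq.(\ref{PT}) the
matrix ${\sf G}$ of Section 3 has poles only among the points $\pm1/\Lambda_j$,
and it does have one at $1/\Lambda_1$. The identity
$(1-{\sf D}{\sf E})(1+{\sf D}{\sf G})=1$ shows that $\Delta_N$ vanishes exactly
at the poles of ${\sf G}$. So \textit{the trigonometric sum given by
Eqs.(\ref{Delta}) and (\ref{trig}) has only real zeros, and its least positive
zero is $1/\Lambda_1$.}

For large $N$ we can say more. Put $\omega(k)=\sin k/k$ and
\begin{equation}
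\label{delta}
\delta(k)=\frac{k}{\pi}\,{\rm P.V.}\!\int_0^\infty\frac{dq}{q^2-k^2}
\ln\frac{q^2-k^2}{\omega^2(k)-\omega^2(q)} .
\end{equation}
Appendix B shows that this is the phase shift of a wave reflected by one wall.
It is odd and analytic near $k=0$, with $\delta(k)=\gamma k+O(k^3)$ and
\begin{equation}
\gamma=\frac1\pi\int_0^\infty\frac{dq}{q^2}\ln\frac{q^2}{3(1-\omega^2(q))}.
\end{equation}
This is an extrapolation length of the kind studied in Ref.\cite{cm}. Define
the wave numbers $k_j$ by
\begin{equation}
\label{quant}
\Theta(k_j)=\pi j,\qquad \Theta(k)=(N-1)k+2\delta(k).
\end{equation}
We prove in Appendix C that there are constants $k_*>0$ and $N_0$ such that,
for $N\geq N_0$ and uniformly for $k_j\leq k_*$,
\begin{equation}
\label{eig}
\Lambda_j=\omega(k_j)+O(e^{-cN}).
\end{equation}
In particular, $-\ln\Lambda_1=\pi^2/[6(N-1+2\gamma)^2]+O(N^{-4})$. We also
prove that, uniformly in $N\geq N_0$, $n$, $a$ and $b$,
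\begin{multline}
\label{modes}
P_n^{(N)}(a,b)=2\big[1+(-1)^{n+a+b}\big]\sum_{k_j\leq k_*}
\frac{\omega^{n+2}(k_j)}{\Theta'(k_j)}\\
\times\sin\big(k_j(a-1)+\delta(k_j)\big)\sin\big(k_j(b-1)+\delta(k_j)\big)
+O\big(e^{-cn}+e^{-cd}\big),
\end{multline}
where $d$ is the least distance from $a$ or $b$ to a wall. This is the two-wall
counterpart of the integral of $\omega^{n+2}(k)\cos kX$ found in Ref.\cite{ov}.

\subsection{The extremes and the span.}

A Brownian motion of variance $n/3$, killed outside $(-u,v)$, has the density
\begin{equation}
{\cal B}_n(u,v,X)=\frac{2}{u+v}\sum_{j\geq1}
\exp\Big(-\frac{n\pi^2j^2}{6(u+v)^2}\Big)
\sin\frac{\pi ju}{u+v}\sin\frac{\pi j(u+X)}{u+v}.
\end{equation}
Fix $\varepsilon>0$. Suppose that $u$, $v$, $u+X$ and $v-X$ all lie between
$\varepsilon\sqrt n$ and $\sqrt n/\varepsilon$. We insert Eq.(\ref{modes}) into
Eq.(\ref{extr}) and write $L=u+v+2\gamma$.

The error term and the modes with $j>\ln n$ contribute $O(e^{-c\ln^2n})$. For
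$j\leq\ln n$, the root $k_j$ of Eq.(\ref{quant}) continues analytically when
$u$ and $v$ vary over complex discs of radius $\varepsilon\sqrt n/10$. On these
discs $k_j=\pi j/L+O(j^3n^{-2})$, and hence
\begin{equation}
\label{est}
\omega^{n+2}(k_j)=e^{-n\pi^2j^2/6L^2}\big(1+O(j^4/n)\big),\qquad
\Theta'(k_j)=L+O(j^2/n).
\end{equation}
The phases of the two sines equal $\pi j(u+\gamma)/L$ and
$\pi j(u+X+\gamma)/L$, up to $O(j^3n^{-3/2})$. The exponential in
Eq.(\ref{est}) is $O(e^{-cj^2})$, while the sines are at most $e^{O(j)}$.

It follows that, apart from the parity factor, the truncated sum differs from
${\cal B}_n(u+\gamma,v+\gamma,X)$ by an analytic function which is
$O(n^{-3/2})$ on the discs. By Cauchy's estimates, its mixed difference in $u$
and $v$ is $O(n^{-5/2})$. The fourth derivatives of ${\cal B}_n$ are also
$O(n^{-5/2})$, so the mixed difference of ${\cal B}_n$ may be replaced by its
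mixed derivative at the midpoint. We arrive at
\begin{multline}
\label{llt}
\Prob(M_-=u,\,M_+=v,\,X_n=X)\\=\big[1+(-1)^{n+X}\big]\,
\frac{\partial^2{\cal B}_n}{\partial u\,\partial v}
\Big(u+\gamma-\tfrac12,\,v+\gamma-\tfrac12,\,X\Big)+O(n^{-5/2}).
\end{multline}
The leading term is of order $n^{-3/2}$. Thus the whole correction of relative
order $n^{-1/2}$ amounts to a displacement of each extreme by $\gamma-1/2$.

The span is treated in the same way. For $N$ of order $\sqrt n$, Appendix C
gives
\begin{equation}
\label{Sn}
{\cal S}_n(N)=\sum_{j\ {\rm odd},\ k_j\leq k_*}
\frac{8J^2(k_j)\,\omega^n(k_j)}{\Theta'(k_j)}+O(n^{-3/2}),
\end{equation}
where $kJ(k)=1+O(k^2)$ is analytic near $0$. We repeat the above argument with
$L=N-1+2\gamma$. The truncated sum differs from the square bracket below by an
analytic function which is $O(n^{-1/2})$, and whose second difference is
therefore $O(n^{-3/2})$. Equation (\ref{span}) then gives, uniformly for
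$\varepsilon\sqrt n\leq r\leq\sqrt n/\varepsilon$,
\begin{equation}
\label{lltspan}
\Prob(R_n=r)=\frac{\partial^2}{\partial L^2}\bigg[\frac{8L}{\pi^2}
\sum_{j\ {\rm odd}}\frac{e^{-n\pi^2j^2/6L^2}}{j^2}\bigg]_{L=r-1+2\gamma}
+O(n^{-3/2}).
\end{equation}
The first term, of order $n^{-1/2}$, is Feller's density of the Brownian range
\cite{feller}, taken at the shifted point $r-1+2\gamma$.

\section{Conclusions.}

We have solved the two-wall problem for the permutation-generated random walk.
This gives the exact joint distribution of the end-point, the two extremes and
the number of turns, and the exact distribution of the span. The answers are a
finite average over a discrete log-gas and a ratio of multiple contour
integrals. They hold for all stationary one-dependent steps, which enter only
through the function $H$. For uniform permutations we have identified the decay
rate in a strip with the least positive zero of an explicit trigonometric sum.
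We have also shown that at long times each wall acts through a single phase
shift, and derived local limit theorems with their first corrections. The
asymptotic analysis does not cover $y\neq1$ or other one-dependent walks, for
which Eq.(\ref{main2}) provides a starting point.

\section{Appendix A}

Here we derive Eq.(\ref{spec}). The recursion in Eq.(\ref{fib}) is equivalent
to $r^\up_{e+1}=\lambda r_e^\up+yr_e^\dn$, and by definition
$yr_e^\up=\lambda r_e^\dn+r_{e-1}^\dn$. Since $r^\up_{m+1}=\chi/y$, these
relations give
\begin{equation}
\label{A1}
(\lambda-{\sf L})\,r=\frac{\chi}{y}\,{\bf e}_{m\up},\qquad
\ell\,(\lambda-{\sf L})=-\frac{\chi}{y}\,{\bf e}_{1\up}^T,
\end{equation}
where the ${\bf e}$'s are coordinate vectors.

Let $\lambda\neq0$, and let $\eta$ be any column. Consider the system
$(\lambda-{\sf L})\xi=\eta$ with its row $(m,\up)$ omitted and with the
condition $\xi_1^\up=0$ added. The rows $(1,\dn),(1,\up),(2,\dn),\ldots$
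determine in turn $\xi_1^\dn,\xi_2^\up,\xi_2^\dn,\ldots$, and only divisions by
$\lambda$ occur. Hence $\xi={\sf Q}(\lambda)\eta$, with ${\sf Q}$ a Laurent
polynomial, and $(\lambda-{\sf L})\xi=\eta+\kappa{\bf e}_{m\up}$ for some
number $\kappa$.

Multiply the last equation by $\ell$. The left side vanishes by Eq.(\ref{A1}),
and $\ell_m^\up=-\lambda/y$, so $\kappa=y\,\ell\eta/\lambda$. The first
relation in Eq.(\ref{A1}) now gives
\begin{equation}
(\lambda-{\sf L})^{-1}={\sf Q}(\lambda)-\frac{y^2\,r\ell}{\lambda\chi}.
\end{equation}
As ${\sf L}$ is invertible, all its eigenvalues are zeros of $\chi$. Cauchy's
formula for $f({\sf L})$, to which ${\sf Q}$ does not contribute, is then
Eq.(\ref{spec}).

\section{Appendix B}

Here we construct the eigenfunctions for a single wall, that is, for
$I_0=(1,\infty)$ and $I_1=(0,\infty)$. We write
$\hat f(q)=\int e^{iqw}f(w)dw$, so that $C$ acts as multiplication by
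$\omega(q)$. For $0\leq k\leq1$ let
\begin{equation}
\Psi(q)=\frac{q^2+1}{q^2-k^2}\Big(1-\frac{\omega^2(q)}{\omega^2(k)}\Big).
\end{equation}
This function is entire in $q$, even in $q$ and in $k$, and equal to
$1+O(q^{-2})$ in horizontal strips. It is positive for real $q$. Indeed,
$\omega^2$ has a negative derivative with respect to $q^2$ for $|q|<\pi$, and
is at most $\pi^{-2}<\omega^2(k)$ elsewhere. By compactness there is
$c_0\in(0,1/2)$ such that $\ln\Psi$ is analytic for $|{\rm Im}\,q|\leq2c_0$ and
for $k$ in a complex neighborhood of $[-1,1]$. Put
\begin{equation}
\Psi_+(q)=\exp\Big(\frac1{2\pi i}\int_{{\rm Im}\,p=-2c_0}
\frac{\ln\Psi(p)}{p-q}\,dp\Big).
\end{equation}
For ${\rm Im}\,q\geq-c_0$ this is analytic, non-zero and equal to $1+O(1/|q|)$.
By Cauchy's formula, $\Psi_+(q)\Psi_+(-q)=\Psi(q)$ for $|{\rm Im}\,q|\leq c_0$.

Define $A>0$ and $\delta(k)$ by $(1-ik)/\Psi_+(k)=Ae^{-i\delta(k)}$, with
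$\delta(0)=0$. Since $\Psi_+(-k)=\overline{\Psi_+(k)}$, we have
$A^2=(1+k^2)/\Psi(k)$, and $\delta$ is odd and analytic. Plemelj's formula gives
\begin{equation}
\delta(k)=\arctan k-\frac k\pi\,{\rm P.V.}\!\int_0^\infty
\frac{\ln\Psi(q)}{q^2-k^2}\,dq .
\end{equation}
The factor $q^2+1$ in $\Psi$ cancels $\arctan k$, and constant factors do not
contribute to the principal value. This is Eq.(\ref{delta}).

For $k>0$ consider the function $\varphi_k$ with the transform
\begin{equation}
\label{phihat}
\hat\varphi_k(q)=\frac{k\,(1-iq)}{A\,(k^2-q^2)\,\Psi_+(q)},\qquad
{\rm Im}\,q>0.
\end{equation}
Its residues at $q=\pm k$ are those of the transform of
$\sin(kw+\delta){\bf 1}\{w>0\}$. The difference of the two transforms is
analytic and $O(1/|q|)$ for ${\rm Im}\,q\geq-c_0$. By the Paley--Wiener
theorem, $\varphi_k$ vanishes for $w<0$, and
$e^{c_0w}[\varphi_k-\sin(kw+\delta)]$ lies in $L^2(0,\infty)$. By Plancherel's
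formula on the line ${\rm Im}\,q=-c_0$, it is bounded and continuous in $k$ as
an element of this space.

The transform of $(\omega^2(k)-C^2)\varphi_k$ is a constant multiple of
$\Psi_+(-q)/(1+iq)$, which is analytic and $O(1/|q|)$ for ${\rm Im}\,q\leq c_0$.
So this function vanishes for $w>0$. Consequently the pair $\phi_k=(f_0,f_1)$,
with $f_0(w)=\varphi_k(w-1)$ and $f_1=Cf_0/\omega(k)$, satisfies
\begin{equation}
\label{half}
T\phi_k=\omega(k)\phi_k,\qquad \phi_k=\sigma_k+\rho_k,\qquad
\|e^{c_0w}\rho_k\|=O(1),
\end{equation}
where both components of $\sigma_k$ equal $\sin(k(w-1)+\delta(k))$.

We need two integrals of $\phi_k$. The first is the limit $B(k,k')$, as
$w_0\to\infty$, of $(\phi_k,\phi_{k'})_{w<w_0}-\int_1^{w_0}\sigma_k\sigma_{k'}dw$.
It is continuous in $k$ and $k'$. By the symmetry of $T$,
\begin{equation}
\big(\omega(k)-\omega(k')\big)\big(\phi_k,e^{-\epsilon w}\phi_{k'}\big)
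=\big(\phi_k,[T,e^{-\epsilon w}]\phi_{k'}\big).
\end{equation}
The function $[T,e^{-\epsilon w}]\phi_{k'}$ equals $\epsilon e^{-\epsilon w}$
times the sum of a bounded sinusoid of frequency $k'$ and an exponentially
decaying term. For $k\neq k'$ the right side is thus $O(\epsilon)$. Letting
$\epsilon\to0$, we find
\begin{equation}
B(k,k')=\frac{\sin(\delta(k)-\delta(k'))}{2(k-k')}
-\frac{\sin(\delta(k)+\delta(k'))}{2(k+k')},
\end{equation}
and therefore
\begin{equation}
\label{B}
B(k,k)=\frac{\delta'(k)}2-\frac{\sin2\delta(k)}{4k}.
\end{equation}
The second integral is the limit of $\frac12\int e^{-\epsilon w}(f_0\pm f_1)dw$
as $\epsilon\to0$. By Eq.(\ref{phihat}) it equals
\begin{equation}
\label{J}
J_\pm(k)=\frac{1\pm1/\omega(k)}{2k}
\Big(\frac{\Psi(k)}{(1+k^2)\Psi(0)}\Big)^{1/2}.
\end{equation}
So $J\equiv J_+$ satisfies $kJ=1+O(k^2)$, while $J_-=O(k)$.

\section{Appendix C}

Here we derive Eqs.(\ref{eig}), (\ref{modes}) and (\ref{Sn}). Choose
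$k_*\leq1$ so small that $|3k-2\delta(k)|\leq\pi/2$ on $[0,k_*]$. For large $N$
we have $\Theta'=N+O(1)$, so the $k_j\leq k_*$ are well defined and the numbers
$\omega(k_j)$ are at least $c/N^2$ apart.

The reflection ${\cal R}$, which sends $h$ to $N+1-h$ and $w$ to $N+1-w$,
commutes with $T$. For $k=k_j$, Eq.(\ref{quant}) gives
${\cal R}\sigma_k=(-1)^{j+1}\sigma_k$. We take as a trial function
\begin{equation}
\psi_j=\sigma_k+\rho_k+(-1)^{j+1}{\cal R}\rho_k,\qquad k=k_j .
\end{equation}
Up to one unit beyond the midpoint $w_0=(N+1)/2$, it differs from $\phi_k$ by
$O(e^{-cN})$ in norm. Using Eq.(\ref{half}) on the left half and reflecting, we
get $\|(T-\omega(k_j))\psi_j\|=O(e^{-cN})$. By Eqs.(\ref{quant}) and (\ref{B}),
\begin{equation}
\label{norm}
\|\psi_j\|^2=\int_1^N\sigma_k^2\,dw+2B(k,k)+O(e^{-cN})
=\frac{\Theta'(k_j)}2+O(e^{-cN}).
\end{equation}
Hence $T$ has an eigenvalue within $O(e^{-cN})$ of each $\omega(k_j)$.

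To see that none is missed, let $\tilde C$ be the operator $C$ on
$(-\frac12,N+\frac32)$, acting on functions extended by odd reflection at both
ends. Its eigenvalues are $\omega(\pi j/(N+2))$, $j\geq1$. On functions
supported in $(0,N+1)$, which contains $I_0$ and $I_1$, it has the same matrix
elements as $C$. So $T$ is a compression of
$(f_0,f_1)\mapsto(\tilde Cf_1,\tilde Cf_0)$. Since $|\omega(q)|<\omega(2)$ for
$q>2$, the minimax principle gives $\Lambda_j\leq\omega(\pi j/(N+2))$ whenever
$\pi j/(N+2)\leq2$. By the choice of $k_*$ we have
$|(N+2)k_j-\pi j|\leq\pi/2$, and therefore
\begin{equation}
\Lambda_{j+1}\leq\omega\Big(k_j+\frac{\pi}{2(N+2)}\Big)\leq\omega(k_j)-\frac{c}{N^2}.
\end{equation}
The eigenvalues found above are thus exactly $\Lambda_1,\Lambda_2,\ldots$, which
proves Eq.(\ref{eig}). They are simple and isolated by gaps $c/N^2$, so their
normalized eigenfunctions are $\psi_j/\|\psi_j\|+O(e^{-cN})$. Apart from these
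and their negatives, all eigenvalues have modulus at most $\omega(k_*/2)<1$.

We now expand Eq.(\ref{PT}) in eigenfunctions. The eigenvalue $-\Lambda_j$
repeats the contribution of $\Lambda_j$ with the sign $(-1)^{n+a+b}$, and
\begin{equation}
({\bf 1}_a,\psi_j)=\omega(k_j)\sin\big(k_j(a-1)+\delta(k_j)\big)+O(e^{-cd}),
\end{equation}
and likewise for $b$. As $\Lambda_1$ and $\omega(k_1)$ are at most $1-c/N^2$,
we have $\Lambda_j^n-\omega^n(k_j)=O(e^{-cN})$ uniformly in $n$. There are
$O(N)$ modes, each of weight $O(1/N)$ by Eq.(\ref{norm}), and the remaining
spectrum contributes $O(e^{-cn})$. This proves Eq.(\ref{modes}).

Finally, $({\bf 1},\psi_j)=0$ for even $j$ by symmetry. For odd $j$ the left
half contributes $J(k_j)-k_j^{-1}\cos(\pi j/2)=J(k_j)$, up to $O(e^{-cN})$, and
the right half contributes the same. For the eigenvalue $-\Lambda_j$ the
sinusoids in the two components cancel away from the walls, and the overlap
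with ${\bf 1}$ is at most $2|J_-(k_j)|+O(e^{-cN})=O(k_j)$. When $N$ is of order
$\sqrt n$, these negative eigenvalues contribute
$O\big(N^{-1}\sum_jk_j^2e^{-cnk_j^2}\big)=O(n^{-3/2})$. Together with
Eq.(\ref{norm}), this gives Eq.(\ref{Sn}).

\begin{thebibliography}{99}
\bibitem{andre} D. Andr\'e, J. Math. Pures Appl. {\bf 7}, 167 (1881).
\bibitem{ov} G. Oshanin and R. Voituriez, J. Phys. A {\bf 37}, 6221 (2004).
\bibitem{bercu} B. Bercu, M. Bonnefont and A. Richou, {\it Sharp large
deviations and concentration inequalities for the number of descents in a
random permutation}, J. Appl. Probab. {\bf 61} (2024).
\bibitem{fang} X. Fang, H.L. Gan, S. Holmes, H. Huang, E. Pek\"oz, A. R\"ollin
and W. Tang, J. Appl. Probab. {\bf 58}, 851 (2021).
\bibitem{tang} W. Tang, arXiv:2609.25102 (2026).
\bibitem{gnedin} A. Gnedin, {\it Fibonacci Solitaire and the arcsine law},
arXiv:2612.48148.
\bibitem{bdn} O. Bernardi, B. Duplantier and P. Nadeau, S\'em. Lothar. Combin.
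{\bf 63}, B63e (2010).
\bibitem{wz} D.G.L. Wang and T. Zhao, {\it The peak and descent statistics over
ballot permutations}, arXiv:2009.05973 (2020).
\bibitem{oeis} The On-Line Encyclopedia of Integer Sequences, entries A262125
and A262126.
\bibitem{gessel} I.M. Gessel, {\it Generating Functions and Enumeration of
Sequences}, Ph.D. thesis, MIT (1977).
\bibitem{ja} D.M. Jackson and R. Aleliunas, Canad. J. Math. {\bf 29}, 971 (1977).
\bibitem{zhuang} Y. Zhuang, J. Combin. Theory Ser. A {\bf 142}, 147 (2016).
\bibitem{py} J. Pitman and Z. You, arXiv:2105.08255 (2021).
\bibitem{stanley} R.P. Stanley, {\it Eulerian partitions of a unit hypercube},
in: Higher Combinatorics, ed. M. Aigner (Reidel, Dordrecht, 1977), p. 49.
\bibitem{ar} T. Antal and S. Redner, {\it Escape of a uniform random walk from
an interval}, J. Stat. Phys. {\bf 123}, 1129 (2006).
\bibitem{widom} H. Widom, Trans. Amer. Math. Soc. {\bf 88}, 491 (1958).
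\bibitem{lotov} V.I. Lotov, {\it Asymptotic analysis of distributions in
problems with two boundaries, I and II}, Theory Probab. Appl. {\bf 24} (1979).
\bibitem{kw} M. Kwa\'snicki, Studia Math. {\bf 206}, 211 (2011).
\bibitem{bdf} A. Borodin, P. Diaconis and J. Fulman, Bull. Amer. Math. Soc.
{\bf 47}, 639 (2010).
\bibitem{szego} G. Szeg\H{o}, {\it Orthogonal Polynomials} (Amer. Math. Soc.,
Providence, 1975).
\bibitem{cm} A. Comtet and S.N. Majumdar, J. Stat. Mech. P06013 (2005).
\bibitem{feller} W. Feller, Ann. Math. Statist. {\bf 22}, 427 (1951).
\end{thebibliography}

\end{document}
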